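\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\BB}{\mathbb B}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ll}{\mathcal L}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spectrum without bounded eigenfunctions]{Spectrum without bounded eigenfunctions: the optimal growth in the converse of Shnol's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

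\begin{abstract}
The spectrum of a Schr\"odinger operator $H$ on $\R^d$ is the closure of the set of $\lambda$ for which $Hu=\lambda u$ has a non-zero polynomially bounded solution. An old question asks whether bounded solutions suffice. We show that they do not. In every dimension there are arbitrarily small, smooth, limit-periodic potentials for which no energy at all has a non-zero solution that is bounded, or even $O(|x|^\alpha)$ with $\alpha<d/2$. The exponent $d/2$ is optimal. For non-negative, locally bounded potentials we find the exact threshold: eigenfunctions of growth $O(\omega(|x|))$ always exist if and only if $1/\omega(|x|)$ is square integrable.\\[0.1cm]

\noindent 2020 {\em Mathematics Subject Classification.} Primary 35P05; Secondary 34L40, 35J10, 35P10, 81Q10.
\end{abstract}

\maketitle

\section{Introduction and main results}

Can the spectrum of a Schr\"odinger operator $H=-\Delta+V$ on $\R^d$ be read off from its bounded eigenfunctions? It is customary in quantum mechanics to call an energy $\lambda$ allowed if $Hu=\lambda u$ has a bounded solution $u\neq0$. For periodic potentials this rule is justified by Floquet theory. In general, only a weaker statement is known. By a theorem of Shnol \cite{Shn57} and Simon \cite{Sim81}, a polynomially bounded solution forces $\lambda\in\sigma(H)$. Conversely, the theory of eigenfunction expansions \cite{Ber68,Sim82,PSW89,BS03} provides a solution of growth $O(|x|^{d/2+\varepsilon})$ for almost every $\lambda$ with respect to the spectral measure. Hence, for a large class of potentials,
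\begin{equation}\label{Eq:Closure}
\sigma(H)=\overline{\{\lambda: Hu=\lambda u\text{ has a polynomially bounded solution }u\neq0\}}.
\end{equation}

Whether polynomial growth can be improved to boundedness is an old question, see Simon's survey \cite[Section~C.5]{Sim82}. Assertions of this type go by the name {\em Schr\"odinger conjecture} \cite{MMG93}. There is a strong and a weak form:
\begin{itemize}
\item[(A)] Spectrally almost every energy has a bounded eigenfunction.
\item[(B)] The energies with a bounded eigenfunction are dense in the spectrum. That is, \eqref{Eq:Closure} holds without the word ``polynomially''.
\end{itemize}
Statement (A) is known to fail \cite{Jit91,MMG93}. Avila \cite{Av15} showed that eigenfunctions can be unbounded at almost every energy of the absolutely continuous spectrum. Such results leave out a null set of energies, which may well be dense, so they do not decide (B). On the positive side, (B) holds for a generic potential in $\ell^\infty(\mathbb Z)$, since the spectrum is then pure point \cite{AD26}. Moreover, the essential spectrum can be described by bounded eigenfunctions of {\em limits of translates} of $H$, see \cite{LS06} and \cite[Section~6]{Be26}. To the best of our knowledge, (B) has remained open, and it was not known whether the exponent $d/2$ is needed in \eqref{Eq:Closure}.

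\medskip

We disprove (B) in every dimension and determine the growth that has to be allowed. Our cut-off estimates are related to the approach of Beckus and Devyver \cite{BD19} to Shnol-type theorems, see also \cite{BP20}. They multiply a generalized eigenfunction by cut-off functions that are adapted to the operator rather than to the distance, and they use a Caccioppoli inequality to bound the error by the size of the eigenfunction where the cut-off varies. We use a Caccioppoli bound of this kind to exclude eigenfunctions. Our cut-off functions vary only where the potential has a spectral gap at the given energy. The error is then so small that the truncated function determines the shape of the eigenfunction, and not only its energy. The potential is designed so that every possible shape has a high peak.

\medskip

{\bf Plan of the paper:} The results are stated in Section~\ref{Ssec:Results}. Section~\ref{Sec:Prel} collects standard tools, and Section~\ref{Sec:Cut} contains the cut-off estimates. The one-dimensional construction is carried out in Section~\ref{Sec:Res}, and the main theorem is deduced from it in Section~\ref{Sec:Proof}. Section~\ref{Sec:Unb} treats unbounded potentials. We close with examples and open points in Section~\ref{Sec:Disc}.

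\subsection{Setting and main results}\label{Ssec:Results}

Potentials are real-valued. For $V\in L^\infty_\loc(\R^d)$ bounded from below, $H_V=-\Delta+V$ denotes both the differential expression and the associated self-adjoint operator in $L^2(\R^d)$. A {\em generalized eigenfunction} with eigenvalue $\lambda\in\R$ is a non-zero weak solution $u\in W^{1,2}_\loc(\R^d)$ of $H_Vu=\lambda u$. It belongs to $W^{2,p}_\loc$ for all $p<\infty$, so it is of class $C^1$.

\begin{definition}
A {\em growth function} is a non-decreasing function $\omega:[0,\infty)\to[1,\infty)$. We denote by $\Ee_\omega(V)$ the set of all $\lambda\in\R$ for which $H_V$ has a generalized eigenfunction $u$ with $\sup_x|u(x)|/\omega(|x|)<\infty$.
\end{definition}

Let $C_b^\infty(\R)$ be the Fr\'echet space of real smooth functions whose derivatives of all orders $k\geq0$ are bounded, with the norms $\|\cdot\|_{C^k}$. By a {\em periodic potential} we mean an element of $C_b^\infty(\R)$ with a period in $\N$. The closure $\Ll$ of the periodic potentials is a Fr\'echet space of limit-periodic functions. For $\mathbf U=(U_1,\dots,U_d)\in C_b^\infty(\R)^d$ we put
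$$
V_{\mathbf U}(x):=U_1(x_1)+\dots+U_d(x_d),\qquad x\in\R^d.
$$

\begin{theorem}\label{Thm:Main}
Let $d\geq1$, and let $\omega$ be a growth function such that
$$
\omega(r)=o\big((r/\log r)^{d/2}\big),\qquad r\to\infty.
$$
Then the set of $\mathbf U\in\Ll^d$ with $\Ee_\omega(V_{\mathbf U})=\emptyset$ is a dense $G_\delta$ subset of $\Ll^d$.
\end{theorem}

Choosing $\omega(r)=r^{d/2}(\log r)^{-d}$ for large $r$, we obtain the answer to (B).

\begin{corollary}\label{Cor:Main}
For every $d\geq1$ and $\varepsilon>0$ there is a smooth limit-periodic $V:\R^d\to\R$ with $\|V\|_\infty<\varepsilon$ such that every generalized eigenfunction $u$ of $H_V$, at every energy, satisfies
$$
\limsup_{|x|\to\infty}\frac{\log|u(x)|}{\log|x|}\geq\frac d2 .
$$
In particular, $H_V$ has no bounded generalized eigenfunction.
\end{corollary}

If the potential may be unbounded from above, the threshold can be located exactly.

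\begin{theorem}\label{Thm:Exact}
Let $d\geq 1$ and let $\omega$ be a growth function. The following are equivalent:
\begin{itemize}
\item[(i)] $\int_1^\infty r^{d-1}\omega(r)^{-2}\,dr<\infty$.
\item[(ii)] $\sigma(H_V)\subseteq\overline{\Ee_\omega(V)}$ for every $0\leq V\in L^\infty_\loc(\R^d)$.
\item[(iii)] $\Ee_\omega(V)\neq\emptyset$ for every $0\leq V\in L^\infty_\loc(\R^d)$.
\end{itemize}
\end{theorem}

\begin{remark}
(a) The implication (i)$\Rightarrow$(ii) is the classical expansion theorem. It shows that $d/2$ cannot be increased in Corollary~\ref{Cor:Main}. The new implication is (iii)$\Rightarrow$(i).

(b) The proof of Theorem~\ref{Thm:Main} has two ingredients. First, if a one-dimensional potential is periodic on $[-L,L]$, then normalized eigenfunctions are $O(L^{-1/2})$ at the origin. We enclose this interval between barriers, which leaves $O(L)$ relevant eigenfunctions. Second, for each of them we place a resonator of bounded size in the barrier. We tune all resonators simultaneously so that about half of the mass of each eigenfunction moves into its resonator. This creates a peak of relative height $L^{1/2}$ within distance $O(L\log L)$ of the origin.

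(c) Several tools are borrowed. The thin spectra in Lemma~\ref{Lem:Thin} are obtained by the construction of Avila \cite{Av09} and Damanik, Fillman and Lukic \cite{DFL17}, which was combined with separable potentials in \cite{DFG19}. Estimate \eqref{Eq:Gordon} is Gordon's argument \cite{Go76}. Moving eigenvalues by means of squared eigenfunctions is standard in inverse spectral theory \cite{PT87}. Resonances between distant wells were used to produce badly localized eigenfunctions in \cite{dRJLS96}, and Baire category arguments for potentials are familiar from \cite{Sim95}.
\end{remark}

\section{Preliminaries}\label{Sec:Prel}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2$. Further, $\BB_r$ is the open ball of radius $r$ about the origin, and $\langle x\rangle=(1+|x|^2)^{1/2}$. A function $\psi$ is {\em rapidly decaying} if $\langle x\rangle^q\psi\in L^2$ for all $q$.

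\subsection{Decay estimates}

\begin{lemma}\label{Lem:Decay}
Let $\|V\|_\infty\leq\Theta$.
\begin{itemize}
\item[(a)] If $|\lambda|\leq\Theta$ and $\dist(\lambda,\sigma(H_V))\geq\delta>0$, then for all measurable $X,Y\subseteq\R^d$,
$$\|\mathbf 1_X(H_V-\lambda)^{-1}\mathbf 1_Y\|\leq Ce^{-c\dist(X,Y)},$$
where $C,c>0$ depend only on $d,\Theta,\delta$.
\item[(b)] Let $g\in C^\infty(\R)$ satisfy $|g^{(j)}(t)|\leq C_j\langle t\rangle^{-1-j}$ for all $j\geq0$. Then for $q\in\N$ and $y\in\R^d$,
$$\|\langle x-y\rangle^q g(H_V)\langle x-y\rangle^{-q}\|\leq C(d,\Theta,g,q).$$
\end{itemize}
\end{lemma}

Part (a) is the Combes--Thomas estimate \cite{CT73}. Part (b) is also standard. Commuting the weight through the resolvent gives, by induction on $q$,
$$\|\langle x-y\rangle^q(H_V-z)^{-1}\langle x-y\rangle^{-q}\|\leq C\langle z\rangle^q|\mathrm{Im}\,z|^{-q-1},$$
and one inserts this bound into the Helffer--Sj\"ostrand formula, see \cite{Dav95}.

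\subsection{A compactness statement}

Fix a growth function $\omega$. For $n\in\N$, an {\em $n$-witness} for $V$ is a pair $(\lambda,u)$ with
$$
H_Vu=\lambda u,\qquad \lambda\in[-n,n],\qquad |u(x)|\leq n\,\omega(|x|),\qquad \|u\|_{L^2(\BB_n)}\geq1 .
$$
Let $\Ff_n$ be the set of potentials that have an $n$-witness. Then $\Ee_\omega(V)\neq\emptyset$ if and only if $V\in\bigcup_n\Ff_n$.

\begin{lemma}\label{Lem:Closed}
Let $V_j\to V$ in $L^\infty_\loc$, and let $(\lambda_j,u_j)$ be an $n$-witness for $V_j$. Then a subsequence converges, locally uniformly in the second component, to an $n$-witness for $V$.
\end{lemma}

\begin{proof}
The functions $u_j$ and $\Delta u_j$ are locally uniformly bounded. By interior elliptic estimates, $(u_j)$ is precompact in $C^1_\loc$. All four conditions pass to the limit.
\end{proof}

\subsection{One-dimensional operators}

Let $d=1$ and let $V$ be bounded. All $L^2$-eigenvalues of $H_V$ are simple, and we take the eigenfunctions to be real. For a solution of $H_V\psi=\lambda\psi$ we write $\vec\psi=(\psi,\psi')$. The inequalities of Gronwall and Caccioppoli give
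\begin{equation}\label{Eq:Local}
C^{-1}|\vec\psi(x)|\leq\|\psi\|_{L^2(I)}\leq C|\vec\psi(x)|,\qquad x\in I,
\end{equation}
for every compact interval $I$ of length at least one. Here $C$ depends only on upper bounds for $|I|$, $|\lambda|$ and $\|V\|_\infty$.

Suppose that $V$ has period $p$. The monodromy matrix $M(\lambda)\in SL(2,\R)$ maps $\vec\psi(0)$ to $\vec\psi(p)$. By Floquet theory, $\lambda\in\sigma(H_V)$ if and only if $|\tr M(\lambda)|\leq2$. In this case there is a complex solution $u\neq0$ such that $|u|$ is $p$-periodic.

\begin{lemma}\label{Lem:Gap}
Let $F\subset\R$ be finite. Every neighborhood in $C_b^\infty(\R)$ of a periodic potential $U$ contains a periodic potential $P$ with $\sigma(H_P)\cap F=\emptyset$.
\end{lemma}

\begin{proof}
The condition $\lambda\notin\sigma(H_P)$ is open in $P$, so we may assume that $F=\{\lambda\}$. Let $p$ be a period of $U$, let $M$ be the monodromy matrix, and let $u_1,u_2$ be the standard fundamental system at $\lambda$. Perturb $U$ by the $p$-periodic extension of $W\in C_0^\infty((0,p))$. The derivative of the monodromy matrix in the direction $W$ is
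$$
M\int_0^pW\begin{pmatrix}-u_1u_2&-u_2^2\\ u_1^2&u_1u_2\end{pmatrix}dx .
$$
The functions $u_1^2,u_1u_2,u_2^2$ are linearly independent, since $u_2/u_1$ is not constant near $0$. Hence small perturbations realize all matrices in a neighborhood of $M$ in $SL(2,\R)$.

If $|\tr M|\geq2$, then this neighborhood contains a matrix whose trace has modulus greater than $2$, and we are done. Otherwise it contains a matrix of finite order. After this first perturbation, the monodromy matrix over a suitable multiple of $p$ is the identity, and the previous case applies.
\end{proof}

\begin{lemma}\label{Lem:Move}
Let $V\in C_b^\infty(\R)$, and let $X\subset\R$ be compact and disjoint from the essential spectrum of $H_V$. Write $\sigma(H_V)\cap X=\{\lambda_0,\dots,\lambda_r\}$. For $\nu$ near $(\lambda_0,\dots,\lambda_r)$ there are functions $Z_\nu$ in a finite-dimensional subspace of $C_0^\infty(\R)$ such that $\nu_0,\dots,\nu_r$ are eigenvalues of $H_{V+Z_\nu}$, and this operator has no other spectrum in $X$. The map $\nu\mapsto Z_\nu$ is continuous and vanishes at $(\lambda_0,\dots,\lambda_r)$.
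\end{lemma}

\begin{proof}
Let $g_a$ be the square of the normalized eigenfunction for $\lambda_a$. Then
$$-g_a'''+4Vg_a'+2V'g_a=4\lambda_ag_a'.$$
If $\sum c_ag_a=0$, it follows that $\sum c_a\lambda_ag_a$ is constant, and hence zero because it is integrable. By iteration, $\sum c_a\lambda_a^jg_a=0$ for all $j\geq0$, and so all $c_a$ vanish.

Thus there are $Z_0,\dots,Z_r\in C_0^\infty(\R)$ with $\int Z_ag_b=\delta_{ab}$. By first-order perturbation theory, the map sending $t$ to the $r+1$ perturbed eigenvalues of $H_V+\sum t_aZ_a$ has the identity as its derivative at $t=0$. Apply the inverse function theorem. No further spectrum enters $X$ for small $t$, since the $\lambda_a$ are simple and isolated.
\end{proof}

\section{Cut-off estimates}\label{Sec:Cut}

The following lemma is the version, for smooth cut-off functions and the operator norm, of the estimate behind \cite[Theorem~1.3]{BD19}.

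\begin{lemma}\label{Lem:Cut}
Let $H_Vu=\lambda u$, and let $\theta$ be a smooth function with compactly supported gradient. Suppose that $|V|$, $|\lambda|$, $|\nabla\theta|$ and $|\Delta\theta|$ are bounded by $\Theta$. Let $A$ be the $1$-neighborhood of $\supp\nabla\theta$. Then $(H_V-\lambda)(\theta u)$ is supported in $\supp\nabla\theta$, and
$$
\|(H_V-\lambda)(\theta u)\|\leq C(d,\Theta)\,\|u\|_{L^2(A)}.
$$
\end{lemma}

\begin{proof}
We have $(H_V-\lambda)(\theta u)=-2\nabla\theta\cdot\nabla u-u\Delta\theta$. Put $\chi=(1-\dist(\cdot,\supp\nabla\theta))_+$ and test the equation with $\chi^2\bar u$. This gives
$$
\|\chi\nabla u\|^2\leq2\Theta\|\chi u\|^2+2\|\chi\nabla u\|\,\|u\nabla\chi\| .
$$
The Caccioppoli inequality $\|\chi\nabla u\|\leq C\|u\|_{L^2(A)}$ follows, and with it the claim.
\end{proof}

The next lemma tells us where to cut.

\begin{lemma}\label{Lem:Barrier}
Let $d=1$ and $H_Vu=\lambda u$. Suppose that $V=B$ on $[z-\ell,z+\ell]$, where $\ell\geq8$ and $\dist(\lambda,\sigma(H_B))\geq\delta$. Then
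$$
\|u\|_{L^2(z-\ell/2,z+\ell/2)}\leq Ce^{-c\ell}\|u\|_{L^2(z-\ell,z+\ell)},
$$
where $C,c>0$ depend only on $\delta$ and on bounds for $|V|$, $|B|$ and $|\lambda|$.
\end{lemma}

\begin{proof}
Take $\theta$ equal to $1$ for $|x-z|\leq\ell-2$ and to $0$ for $|x-z|\geq\ell-1$. Then $\theta u=(H_B-\lambda)^{-1}(H_V-\lambda)(\theta u)$. Apply Lemma~\ref{Lem:Decay}~(a) and Lemma~\ref{Lem:Cut}.
\end{proof}

We also need a Shnol-type statement that localizes a generalized eigenfunction in energy in each variable separately.

\begin{proposition}\label{Prop:Shnol}
Let $H=H_{V_{\mathbf U}}$ with $\mathbf U\in C_b^\infty(\R)^d$, and let $u$ be a polynomially bounded solution of $Hu=\lambda u$.
\begin{itemize}
\item[(a)] If $\psi\in W^{2,2}(\R^d)$, and both $\psi$ and $H\psi$ are rapidly decaying, then $\int u\,(H-\lambda)\psi=0$.
\item[(b)] Let $R\geq\lambda+1+\sum_i\|U_i\|_\infty$, and let $f_i\in C_0^\infty(\R)$ equal $1$ on $\sigma(H_{U_i})\cap(-\infty,R]$. Put $T=f_1(H_{U_1})\otimes\dots\otimes f_d(H_{U_d})$. Then $\int u\,T\phi=\int u\,\phi$ for all $\phi=\phi_1\otimes\dots\otimes\phi_d$ with $\phi_i\in C_0^\infty(\R)$.
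\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\theta_r$ equal $1$ on $\BB_r$ and $0$ outside $\BB_{r+1}$, with derivatives bounded uniformly in $r\geq1$. By Lemma~\ref{Lem:Cut},
$$
\Big|\int\theta_ru\,(H-\lambda)\psi\Big|=\Big|\int\psi\,(H-\lambda)(\theta_ru)\Big|\leq C\|\psi\|_{L^2(\R^d\setminus\BB_r)}\|u\|_{L^2(\BB_{r+2})},
$$
and the right-hand side tends to zero as $r\to\infty$.

(b) By Lemma~\ref{Lem:Decay}~(b), $v=\phi-T\phi$ is rapidly decaying. Let $g\in C_0^\infty((\lambda-1,\lambda+1))$ equal $1$ near $\lambda$. By the choice of $R$, the function $g(\sum t_i)(1-\prod f_i(t_i))$ vanishes on $\prod\sigma(H_{U_i})$. Hence $g(H)v=0$. Thus $v=(H-\lambda)\psi$ with $\psi=G(H)v$ and $G(t)=(1-g(t))/(t-\lambda)$. Again by Lemma~\ref{Lem:Decay}~(b), $\psi$ is rapidly decaying, so (a) gives $\int uv=0$.
\end{proof}

\section{Barriers and resonators}\label{Sec:Res}

In this section $d=1$. We fix a periodic potential $U$ and numbers $R>0$, $k\in\N$ and $\varepsilon\in(0,1)$. For $\ell\geq1$, let $0\leq\zeta_\ell\leq1$ be smooth, equal to $1$ on $[-\ell,\ell]$ and supported in $[-\ell-1,\ell+1]$, with each derivative bounded uniformly in $\ell$. Constants denoted by $C_k$ depend only on $k$.

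\subsection{The building blocks}

\begin{lemma}\label{Lem:Thin}
For every $\varepsilon'\in(0,1)$ there are a periodic potential $B$ with $\|B-U\|_{C^k}<\varepsilon'$ and a number $s\in(0,\varepsilon')$ such that
$$\sigma(H_B)\cap\sigma(H_{B+s})\cap(-\infty,R+1]=\emptyset.$$
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Gap} and compactness, there are periodic potentials $P_1,\dots,P_m$, as close to $U$ as we wish, and $\delta>0$ with the following property. Every $\lambda\in[-\|U\|_\infty-1,R+1]$ has distance at least $\delta$ from one of the sets $\sigma(H_{P_i})$.

Let $\ell$ be a large multiple of the period of $U$. Put $z_i=(4i-2)\ell$ and $p=4m\ell$. Let $B$ be the $p$-periodic potential which on $[0,p]$ equals
$$U+\sum_{i=1}^m\zeta_\ell(\cdot-z_i)(P_i-U).$$
If the $P_i$ are close enough to $U$, then $\|B-U\|_{C^k}<\varepsilon'$ for all large $\ell$.

Let $\lambda\in\Sigma:=\sigma(H_B)\cap(-\infty,R+1]$. Let $u$ be a solution with $|u|$ periodic, normalized in $L^2(0,p)$. Choose $i$ with $\dist(\lambda,\sigma(H_{P_i}))\geq\delta$. By Lemma~\ref{Lem:Barrier}, the $L^2$-norm of $u$ on the $\ell/2$-neighborhood of $\{z_i,z_i+p\}$ is at most $Ce^{-c\ell}$, with constants independent of $\ell$ and $\lambda$. Take $\theta\in C_0^\infty((z_i,z_i+p))$ equal to $1$ on $[z_i+1,z_i+p-1]$. Then $\|\theta u\|\geq1/2$, and Lemma~\ref{Lem:Cut} gives $\|(H_B-\lambda)\theta u\|\leq Ce^{-c\ell}$.

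Hence $\lambda$ lies within $Ce^{-c\ell}$ of a Dirichlet eigenvalue of $H_B$ on one of the $m$ intervals $(z_i,z_i+p)$. There are at most $C\ell$ such eigenvalues below $R+2$. The set of differences $\Sigma-\Sigma$ therefore has measure at most $C\ell^2e^{-c\ell}$. For large $\ell$ we can choose $s\in(0,\varepsilon')\setminus(\Sigma-\Sigma)$.
\end{proof}

In the next statement, $B$ is a barrier for all energies up to $R$ at which $P$ conducts. The functions $Y^E_\mu$ are the resonators.

\begin{proposition}\label{Prop:Blocks}
There are periodic potentials $B,P$ with $\|B-U\|_{C^k}<\varepsilon$ and $\|P-U\|_{C^k}<\varepsilon$, and numbers $\delta>0$, $b\geq1$, such that the following holds. Let $K$ and $K'$ be the closed neighborhoods of $\sigma(H_P)\cap(-\infty,R]$ of radius $\delta$ and $2\delta$, respectively.
\begin{itemize}
\item[(a)] $\dist(K',\sigma(H_B))\geq\delta$.
\item[(b)] For each $E\in K'$ there is a family $Y^E_\mu\in C_0^\infty((-b,b))$, continuous in $\mu\in[E-\delta,E+\delta]$, with $\|Y^E_\mu\|_{C^k}<\varepsilon$. The number $\mu$ is an eigenvalue of $H_{B+Y^E_\mu}$, and this operator has no other spectrum in $K'$.
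\end{itemize}
\end{proposition}

\begin{proof}
Take $B$ and $s$ from Lemma~\ref{Lem:Thin}, with $\varepsilon'$ small in terms of $\varepsilon$ and $k$. Choose a compact neighborhood $X$ of $\sigma(H_{B+s})\cap(-\infty,R+1]$ such that
$$0<\dist(E,\sigma(H_B))<\varepsilon',\qquad E\in X.$$

Let $E\in X$. The compact self-adjoint operators $\zeta_\ell(H_B-E)^{-1}\zeta_\ell$ converge strongly to $(H_B-E)^{-1}$, whose norm exceeds $1/\varepsilon'$. So one of them has an eigenvalue $1/t$ with $|t|<\varepsilon'$. If $v$ is a corresponding eigenvector, then $(H_B-E)^{-1}\zeta_\ell v$ is an eigenfunction of $H_B-t\zeta_\ell^2$ with eigenvalue $E$. Moreover, $\|t\zeta_\ell^2\|_{C^k}\leq C_k\varepsilon'<\varepsilon$.

By Weyl's theorem, $X$ does not meet the essential spectrum of $H_B-t\zeta_\ell^2$. Let $F_E$ be the finite set of its eigenvalues in $X\setminus\{E\}$. Lemma~\ref{Lem:Move} allows us to move $E$ and keep $F_E$ fixed. We obtain an open interval $J_E\ni E$ and a continuous family $Y_\mu$, $\mu\in J_E$, with supports in a fixed compact set and $\|Y_\mu\|_{C^k}<\varepsilon$, such that $\mu$ is an eigenvalue of $H_{B+Y_\mu}$ and
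$$\sigma(H_{B+Y_\mu})\cap X\subseteq\{\mu\}\cup F_E.$$

Cover $X$ by finitely many of the intervals $J_E$. Let $F$ be the union of the corresponding sets $F_E$, and let $(-b,b)$ contain the corresponding supports. By Lemma~\ref{Lem:Gap} there is a periodic $P$ with $\sigma(H_P)\cap F=\emptyset$, so close to $B+s$ that $\sigma(H_P)\cap(-\infty,R]$ lies in the interior of $X$. Choose $\delta$ so small that the closed $3\delta$-neighborhood of this set lies in $X\setminus F$, and that each interval $[E-\delta,E+\delta]$ with $E\in X$ lies in a member of the finite cover. Then (a) and (b) hold.
\end{proof}

\subsection{Simultaneous resonance}

We keep the objects of Proposition~\ref{Prop:Blocks} and let $p\in\N$ be a common period of $B$ and $P$. The constants $C,c>0$ may depend on these objects, but not on $L$.

\begin{proposition}\label{Prop:Peak}
For every sufficiently large $L\in p\N$ there is $V_L\in B+C_0^\infty(\R)$ such that:
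\begin{itemize}
\item[(a)] $\|V_L-U\|_{C^k}\leq C_k\varepsilon$, and $V_L=P$ on $[-L,L]$.
\item[(b)] For every $L^2$-eigenfunction $\psi$ of $H_{V_L}$ with eigenvalue in $K$, there is an interval $I\subset[-CL\log L,CL\log L]$ of length $2b$ with
\begin{equation}\label{Eq:Peak}
\|\psi\|_{L^2(I)}>c\sqrt L\,|\vec\psi(0)|.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
{\em Step 1: the periodic part.} Let $m=L/p$ and $\lambda\in K'$, and let $M=M(\lambda)$ be the monodromy matrix of $P$. Let $\psi$ solve $H_P\psi=\lambda\psi$ on $[-L,L]$. With $v=\vec\psi(0)$ and $t_j=\tr M^j$, the Cayley--Hamilton theorem gives
\begin{equation}\label{Eq:CH}
M^jv+M^{-j}v=t_jv,\qquad M^{2j}v-t_jM^jv+v=0 .
\end{equation}
Using the first identity if $|t_j|\geq1$ and the second one otherwise, we see that one of the vectors $M^{-j}v$, $M^jv$, $M^{2j}v$ has norm at least $|v|/2$. Summing the squares over $1\leq j\leq m/2$ and using \eqref{Eq:Local}, we get
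\begin{equation}\label{Eq:Gordon}
\|\psi\|_{L^2(-L,L)}\geq c\sqrt L\,|\vec\psi(0)| .
\end{equation}

Put
$$S:=\{\lambda\in K:|\tr M(\lambda)^m|\leq L\}.$$
If $\lambda\in K\setminus S$, then $\max_\pm|\vec\psi(\pm L)|\geq L|v|/2$ by \eqref{Eq:CH}, and \eqref{Eq:Peak} follows from \eqref{Eq:Local}. So only eigenvalues in $S$ need attention. For $\lambda\in S$, the spectral radius $\rho$ of $M$ satisfies $\rho^m\leq L$. Bringing $M$ to triangular form by a unitary matrix, we find
\begin{equation}\label{Eq:Transfer}
\|M^j\|\leq(1+|j|\,\|M\|)\rho^{|j|}\leq CL^2,\qquad |j|\leq m,\ \lambda\in S .
\end{equation}

\medskip
{\em Step 2: the central operator.} Let $W_0=\zeta_L(P-B)$ and $h_0=H_{B+W_0}$. By Proposition~\ref{Prop:Blocks}~(a), for every bounded $W$,
\begin{equation}\label{Eq:Mass}
\delta\|v\|\leq\|(H_{B+W}-\lambda)v\|+\|Wv\|,\qquad\lambda\in K',\ v\in W^{2,2}(\R).
\end{equation}
If $W$ has compact support, then the spectrum of $H_{B+W}$ in $K'$ consists of finitely many simple eigenvalues.

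We claim that $h_0$ has at most $CL$ eigenvalues in $K'$. By \eqref{Eq:Mass}, each corresponding normalized eigenfunction $\chi$ has norm at least $c$ on $[-L-1,L+1]$. The unit vectors in the span of these eigenfunctions are bounded in $W^{1,2}(\R)$, hence in $L^\infty$, uniformly in $L$. Therefore $\sum_\chi\chi(x)^2\leq C$ for all $x$. Integration over $[-L-1,L+1]$ proves the claim.

Next, for $\lambda\in S$ and large $L$, the operator $h_0$ has at most one eigenvalue in $[\lambda-L^{-6},\lambda+L^{-6}]$. Suppose that there are two, $E$ and $\tilde E$, with normalized eigenfunctions $\chi$ and $\tilde\chi$. Their Wronskian at $0$ has modulus
$$|E-\tilde E|\,\Big|\int_{-\infty}^0\chi\tilde\chi\Big|\leq2L^{-6}.$$
Hence the matrix of their Cauchy data at $0$ has a singular value not exceeding $2L^{-3}$. So there is a unit vector $v$ in their span with $|\vec v(0)|\leq2L^{-3}$ and $\|(h_0-\lambda)v\|\leq L^{-6}$. By \eqref{Eq:Transfer}, the transfer matrices of $h_0-\lambda$ on $[-L-1,L+1]$ have norm at most $CL^2$ if one endpoint is $0$, and at most $CL^4$ in general. Variation of constants gives
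$$|v|\leq CL^2L^{-3}+CL^4L^{1/2}L^{-6}\leq C/L\quad\text{on }[-L-1,L+1].$$
Thus $\|W_0v\|\leq CL^{-1/2}$, which contradicts \eqref{Eq:Mass}.

Put $\tau=L^{-7}$. Let $E_1,\dots,E_N$ be the eigenvalues of $h_0$ at distance at most $\tau$ from $S$, and let $\chi_1,\dots,\chi_N$ be the normalized eigenfunctions. We have shown that, for large $L$,
\begin{equation}\label{Eq:Sep}
N\leq CL,\qquad\sigma(h_0)\cap[E_i-10\tau,E_i+10\tau]=\{E_i\},
\end{equation}
and these intervals lie in $K'$. If $N=0$, then $V_L=B+W_0$ has the required properties. Assume from now on that $N\geq1$.

\medskip
{\em Step 3: inserting the resonators.} Let $D$ be the smallest multiple of $p$ that exceeds $\Gamma\log L$, where the constant $\Gamma$ is chosen below. For $1\leq j\leq N$ put
$$y_j=L+4jD,\qquad z_j=y_j-2D,\qquad I_j=[y_j-b,y_j+b].$$
For $\mu$ in the cube $\mathcal Q=\prod_{j=1}^N[E_j-\tau,E_j+\tau]$ define
$$
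W_j=Y^{E_j}_{\mu_j}(\cdot-y_j),\qquad h_j=H_{B+W_j},\qquad V^\mu=B+\sum_{j=0}^NW_j,\qquad h=H_{V^\mu}.
$$
The supports of $W_0,\dots,W_N$ are disjoint, so $V^\mu$ satisfies (a). Since $y_j$ is a period of $B$, we have $\sigma(h_j)\cap K'=\{\mu_j\}$ for $j\geq1$. Let $\phi_j$ be the corresponding normalized eigenfunction. By \eqref{Eq:Mass},
\begin{equation}\label{Eq:Res}
\|\phi_j\|_{L^2(I_j)}\geq c .
\end{equation}

Let $\theta_0,\dots,\theta_N$ be a smooth partition of unity on $\R$ in which the transition from $\theta_{j-1}$ to $\theta_j$ takes place on $[z_j-1,z_j+1]$, with a fixed profile. Then $V^\mu=B+W_j$ on $\supp\theta_j$, and $V^\mu=B$ on each $[z_j-D,z_j+D]$.

Put $\eta=L^{-10}$. If $\Gamma$ is large enough, the following two estimates hold for all large $L$, uniformly in $\mu$. First, Lemmas~\ref{Lem:Cut} and~\ref{Lem:Barrier} show that every normalized eigenfunction $\psi$ of $h$ with eigenvalue $\lambda\in K'$ satisfies
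\begin{equation}\label{Eq:Down}
\|(h_j-\lambda)\theta_j\psi\|\leq\eta,\qquad0\leq j\leq N.
\end{equation}
Second, $\chi_i=-(H_B-E_i)^{-1}W_0\chi_i$ and $\phi_i=-(H_B-\mu_i)^{-1}W_i\phi_i$. By Lemma~\ref{Lem:Decay}~(a), these functions have norm at most $Ce^{-cD}$ outside the $D$-neighborhoods of $\supp W_0$ and $\supp W_i$, respectively. Hence
\begin{equation}\label{Eq:Up}
\|(h-E_i)\chi_i\|+\|(h-\mu_i)\phi_i\|+|(\chi_i,\phi_i)|+\|\chi_i\|_{L^2(I_i)}\leq\eta .
\end{equation}

\medskip
{\em Step 4: the eigenvalues come in pairs.} Let $\psi$ and $\lambda$ be as in \eqref{Eq:Down}, and let $\Pi_j$ be the spectral projection of $h_j$ for $[\lambda-\tau,\lambda+\tau]$. By the spectral theorem,
\begin{equation}\label{Eq:Proj}
\Big\|\psi-\sum_{j=0}^N\Pi_j\theta_j\psi\Big\|\leq(N+1)\frac\eta\tau\leq CL^{-2}.
\end{equation}
In particular, some $\Pi_j$ is non-zero. If $\lambda\in S$, it follows that $\lambda$ is within $\tau$ of some $E_i$ or some $\mu_i$. So all eigenvalues of $h$ in $S$ lie in the intervals $J_i=[E_i-3\tau,E_i+3\tau]$.

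If $\lambda\in J_i$, then \eqref{Eq:Sep} and \eqref{Eq:Proj} give
\begin{equation}\label{Eq:Span}
\dist\big(\psi,\mathrm{span}\{\chi_i,\phi_i\}\big)\leq CL^{-2}.
\end{equation}
Three orthonormal vectors cannot all satisfy \eqref{Eq:Span}, so $h$ has at most two eigenvalues in $J_i$. On the other hand, \eqref{Eq:Up} gives $\|(h-E_i)v\|<2\tau$ for all unit vectors $v\in\mathrm{span}\{\chi_i,\phi_i\}$. So the spectral subspace of $h$ for $(E_i-2\tau,E_i+2\tau)$ has dimension at least two.

Since eigenvalues are simple, $h$ has exactly two eigenvalues $\lambda_i^-<\lambda_i^+$ in $J_i$, and both lie in its interior. Let $\psi_i^\pm$ be normalized eigenfunctions. The two eigenvalues never meet, so their eigenprojections depend continuously on $\mu\in\mathcal Q$.

\medskip
{\em Step 5: tuning.} Consider the continuous functions
$$
\Phi_i(\mu):=(\psi_i^-,\chi_i)^2-\tfrac12,\qquad\mu\in\mathcal Q,\quad1\leq i\leq N.
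$$
Suppose that $\mu_i=E_i+\tau$. By \eqref{Eq:Up}, $h$ has eigenvalues within $\eta$ of $E_i$ and of $E_i+\tau$, and these must be $\lambda_i^-$ and $\lambda_i^+$. Thus $\sigma(h)\setminus\{\lambda_i^-\}$ has distance at least $\tau/2$ from $E_i$. Consequently $\chi_i$ lies within $2\eta/\tau$ of the line spanned by $\psi_i^-$, and $\Phi_i(\mu)>0$. If $\mu_i=E_i-\tau$, the same argument places $\chi_i$ near the line spanned by $\psi_i^+$, and $\Phi_i(\mu)<0$.

The Poincar\'e--Miranda theorem \cite{Mir40} states that a continuous map from a cube in $\R^N$ to $\R^N$ has a zero if, for each $i$, its $i$-th component has opposite signs on the $i$-th pair of opposite faces. So there is $\mu\in\mathcal Q$ with $\Phi_i(\mu)=0$ for all $i$. We let $V_L=V^\mu$.

It remains to check \eqref{Eq:Peak} for $\psi=\psi_i^\pm$. By Bessel's inequality, $(\psi,\chi_i)^2\leq1/2$ for both signs. By \eqref{Eq:Span}, $\psi=\alpha\chi_i+\beta\phi_i+O(L^{-2})$ in $L^2$. Then \eqref{Eq:Up} gives
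$$\alpha^2\leq\tfrac12+O(L^{-2}),\qquad\alpha^2+\beta^2=1+O(L^{-2}).$$
Hence $|\beta|\geq1/2$, and \eqref{Eq:Res} and \eqref{Eq:Up} yield $\|\psi\|_{L^2(I_i)}\geq c$. On the other hand, $|\vec\psi(0)|\leq CL^{-1/2}$ by \eqref{Eq:Gordon}. Since $y_i\leq L+4ND\leq CL\log L$, this proves (b).
\end{proof}

\section{Proof of the main result}\label{Sec:Proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By Lemma~\ref{Lem:Closed}, each of the sets $\{\mathbf U\in\Ll^d:V_{\mathbf U}\notin\Ff_n\}$ is open. By Baire's theorem, it suffices to prove that each of them is dense. Fix $n,k\in\N$, $\varepsilon\in(0,1)$ and periodic potentials $U_1,\dots,U_d$.

\medskip
{\em Step 1: choice of the potentials.} Put $R=n+1+\sum_i(\|U_i\|_\infty+1)$ and apply Section~\ref{Sec:Res} to each $U_i$. We obtain periodic potentials $P_i$, compact sets $K_i$, and potentials $V_{i,L}$ for all large multiples $L$ of a common period. Write $h_{i,L}=H_{V_{i,L}}$.

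By Lemma~\ref{Lem:Move}, we may add to each $V_{i,L}$ a compactly supported function of $C^k$-norm less than $1/L$ so that
\begin{equation}\label{Eq:Inj}
(\lambda_1,\dots,\lambda_d)\mapsto\lambda_1+\dots+\lambda_d\quad\text{is injective on }\prod_i\big(\sigma(h_{i,L})\cap K_i\big).
\end{equation}
If the perturbation is small enough, then Proposition~\ref{Prop:Peak}~(b) remains true. Indeed, it is a strict inequality for finitely many eigenfunctions, which vary continuously in $W^{2,2}(\R)$.

Let $V^{(L)}(x)=\sum_iV_{i,L}(x_i)$. These potentials are uniformly bounded and converge locally uniformly to $V_{\mathbf P}$, where $\mathbf P=(P_1,\dots,P_d)$. We claim that $V^{(L)}\notin\Ff_n$ for all large $L$. Otherwise, by Lemma~\ref{Lem:Closed}, there are $n$-witnesses $(\lambda_L,u_L)$ for $V^{(L)}$ which converge, along a sequence $L\to\infty$, to an $n$-witness $(\lambda,u)$ for $V_{\mathbf P}$. Steps 2 and 3 show that this is impossible.

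\medskip
{\em Step 2: a lower bound.} Since $u\neq0$, there is $\phi=\phi_1\otimes\dots\otimes\phi_d$ with $\phi_i\in C_0^\infty(\R)$ and $\int u\phi\neq0$. Choose $f_i\in C_0^\infty(\R)$, supported in $K_i$ and equal to $1$ on $\sigma(H_{P_i})\cap(-\infty,R]$. Put
$$T_L=f_1(h_{1,L})\otimes\dots\otimes f_d(h_{d,L}).$$
We have $h_{i,L}\to H_{P_i}$ in the strong resolvent sense, so $f_i(h_{i,L})\phi_i\to f_i(H_{P_i})\phi_i$ in $L^2$. By the uniform bounds of Lemma~\ref{Lem:Decay}~(b), the convergence also holds with any polynomial weight. The functions $u_L$ obey a common polynomial bound. Therefore Proposition~\ref{Prop:Shnol}~(b) gives
\begin{equation}\label{Eq:Lower}
\lim_{L\to\infty}\int u_L\,T_L\phi=\int u\,\phi\neq0 .
\end{equation}

\medskip
{\em Step 3: an upper bound.} The operator $T_L$ is a finite linear combination of the orthogonal projections onto products $\psi_1\otimes\dots\otimes\psi_d$, where $\psi_i$ is an eigenfunction of $h_{i,L}$ with eigenvalue in $K_i$. These products are eigenfunctions of $H_{V^{(L)}}$, and they decay exponentially by Lemma~\ref{Lem:Decay}~(a). By Proposition~\ref{Prop:Shnol}~(a), the integral of $u_L$ against such a product vanishes unless its eigenvalue is $\lambda_L$. By \eqref{Eq:Inj}, this leaves at most one product. So there are a product $\psi=\psi_1\otimes\dots\otimes\psi_d$ and a number $\gamma$, both depending on $L$, such that
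\begin{equation}\label{Eq:RankOne}
\int u_L\,T_Lv=\gamma\int\psi\,v,\qquad v\in L^2(\R^d).
\end{equation}

Let $Q$ be the product of the intervals that Proposition~\ref{Prop:Peak}~(b) assigns to $\psi_1,\dots,\psi_d$. Its center $y$ satisfies $|y|\leq CL\log L$. We apply \eqref{Eq:RankOne} to $v=\mathbf 1_Q\psi/\|\psi\|_{L^2(Q)}$, which is a product of unit vectors supported in these intervals. Since $\langle x-y\rangle\leq\prod_i\langle x_i-y_i\rangle$, Lemma~\ref{Lem:Decay}~(b) gives $\|\langle x-y\rangle^{2d}T_Lv\|\leq C$, uniformly in $L$. Hence
\begin{equation}\label{Eq:Gamma}
|\gamma|\,\|\psi\|_{L^2(Q)}\leq C\big\|\langle x-y\rangle^{-2d}\omega(|x|)\big\| .
\end{equation}
The function $\varrho(r)=r/\log(e+r)$ is increasing and $1$-Lipschitz. Thus
$$\varrho(|x|)\leq\varrho(|y|)+|x-y|\leq CL\langle x-y\rangle.$$
By assumption, for every $\kappa>0$ there is $C_\kappa$ with $\omega\leq\kappa\varrho^{d/2}+C_\kappa$. So the right-hand side of \eqref{Eq:Gamma} is at most $C(\kappa L^{d/2}+C_\kappa)$, that is, it is $o(L^{d/2})$.

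On the other hand, \eqref{Eq:Local} and \eqref{Eq:Peak} yield
$$
\Big|\int\psi\,\phi\Big|\leq C\prod_i|\vec\psi_i(0)|\leq CL^{-d/2}\|\psi\|_{L^2(Q)}.
$$
Taking $v=\phi$ in \eqref{Eq:RankOne}, we conclude that $\int u_LT_L\phi\to0$. This contradicts \eqref{Eq:Lower} and proves the claim.

\medskip
{\em Step 4: periodization.} Fix $L>1/\varepsilon$ with $V^{(L)}\notin\Ff_n$. Let $\ell$ be a large common multiple of the periods of the $U_i$. Let $U_{i,\ell}$ be the $4\ell$-periodic potential that equals $U_i+\zeta_\ell(V_{i,L}-U_i)$ on $[-2\ell,2\ell]$. Then $\|U_{i,\ell}-U_i\|_{C^k}\leq C_k\varepsilon$. As $\ell\to\infty$, the potentials $\sum_iU_{i,\ell}(x_i)$ converge locally uniformly to $V^{(L)}$. By Lemma~\ref{Lem:Closed}, they lie outside $\Ff_n$ for large $\ell$. Since $k$ and $\varepsilon$ were arbitrary, density follows.
\end{proof}

\section{The exact threshold for unbounded potentials}\label{Sec:Unb}

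The logarithm in Theorem~\ref{Thm:Main} is the width of the barriers between the resonators. If barriers may be arbitrarily high, they take up no extra room, and the resonators can be added one at a time.

\subsection{Traps}

Let $V:\R^d\to[0,\infty]$ be measurable. We denote by $H_V$ the operator of the closed form $\int(|\nabla v|^2+V|v|^2)$, defined on those $v\in W^{1,2}(\R^d)$ for which it is finite. It acts in the closure of the form domain, and we extend $(H_V+1)^{-1}$ by zero to $L^2(\R^d)$. We call $V$ a {\em trap} on a bounded open set $\Omega$ if $V$ is bounded on $\Omega$ and infinite elsewhere. A trap has compact resolvent.

\begin{lemma}\label{Lem:Walls}
Let $V$ be a trap on $\Omega$, and let $\Omega'\supseteq\Omega$ be open. Let $V_\Lambda$ equal $V$ on $\Omega$, equal $\Lambda$ on $\Omega'\setminus\Omega$, and be infinite elsewhere. Then $(H_{V_\Lambda}+1)^{-1}\to(H_V+1)^{-1}$ in norm as $\Lambda\to\infty$. The convergence is uniform if $V|_\Omega$ ranges over a compact set of non-negative functions in $L^\infty(\Omega)$.
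\end{lemma}

\begin{proof}
Strong convergence follows from the monotone convergence theorem for forms \cite{Sim78}. Let $\Lambda_j\to\infty$ and $f_j\to f$ weakly in $L^2$. The functions $(H_{V_{\Lambda_j}}+1)^{-1}f_j$ converge weakly to $(H_V+1)^{-1}f$. They are bounded in $W^{1,2}(\R^d)$, and their norms outside $\Omega$ are $O(\Lambda_j^{-1/2})$. By Rellich's theorem they converge strongly. Since the limit operator is compact, this implies norm convergence. Uniformity holds because the resolvents are $1$-Lipschitz functions of $V|_\Omega\in L^\infty(\Omega)$.
\end{proof}

\begin{lemma}\label{Lem:Split}
Let $V$ be a trap on a connected set $\Omega$. Each of the following can be achieved by adding an arbitrarily small non-negative $Z\in L^\infty(\Omega)$.
\begin{itemize}
\item[(a)] All eigenvalues below a given level become simple.
\item[(b)] A given double eigenvalue splits into two simple ones. The lower and the upper eigenfunction are arbitrarily close to the first and the second vector of a given real orthonormal basis of the eigenspace.
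\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi_1,\psi_2$ be real orthonormal eigenfunctions with the same eigenvalue. Suppose that a non-zero quadratic form in $(\psi_1,\psi_2)$ vanishes on $\Omega$. By continuity, a non-trivial linear combination of $\psi_1,\psi_2$ then vanishes on an open subset of $\Omega$. It vanishes identically by unique continuation for bounded potentials \cite[Section~XIII.13]{RS78}, which is absurd.

So $\psi_1^2,\psi_1\psi_2,\psi_2^2$ are linearly independent, and there is a bounded $Z$ with $(\int Z\psi_a\psi_b)_{a,b}=\mathrm{diag}(0,1)$. Adding a constant makes $Z$ non-negative and changes this matrix by a multiple of the identity. Degenerate perturbation theory for $V+tZ$, $t\downarrow0$, gives (b). It also shows that any multiple eigenvalue can be split, and (a) follows after finitely many steps.
\end{proof}

\subsection{Removing the eigenfunctions of slow growth}

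\begin{proposition}\label{Prop:Dense}
Suppose that $\int_1^\infty r^{d-1}\omega(r)^{-2}dr=\infty$. Let $0\leq V\in L^\infty_\loc(\R^d)$, $n\in\N$, $r\geq n$ and $\varepsilon>0$. Then there is a bounded $\tilde V\geq0$ with $\|\tilde V-V\|_{L^\infty(\BB_r)}<\varepsilon$ and $\tilde V\notin\Ff_n$.
\end{proposition}

\begin{proof}
Tile $\R^d$ by a lattice of closed cubes $Q_0,Q_1,\dots$ of side $6r$. Let $Q_0$ be centered at the origin, and let each further cube share a face with an earlier one. Then the interior $\Omega_j$ of $Q_0\cup\dots\cup Q_j$ is connected. Put
$$w_j=n^2\int_{Q_j}\omega(|x|)^2\,dx.$$
By monotonicity of $\omega$,
\begin{equation}\label{Eq:Div}
\sum_j\frac1{w_j}\geq c\int_{\R^d}\omega\big(|x|+6r\sqrt d\big)^{-2}dx=\infty .
\end{equation}
Call an $L^2$-eigenfunction $\psi$ {\em slow} if its eigenvalue is at most $n$ and
$$
\|\psi\|^2_{L^2(Q_j)}\leq w_j\|\psi\|^2_{L^2(\BB_n)}\quad\text{for all }j.
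$$
Call an eigenvalue slow if it has a slow eigenfunction. A square integrable $n$-witness is slow. Moreover, under the convergence in Lemma~\ref{Lem:Walls}, normalized slow eigenfunctions have a subsequence that converges in $L^2$ to a slow eigenfunction of the limit. The same holds if bounded perturbations tending to zero are added.

Let $\nu$ be the lowest Dirichlet eigenvalue of a ball of radius $2r$. We construct traps $V_j$ on $\Omega_j$ whose slow eigenvalues are simple and whose spectrum lies in $(\nu,\infty)$. The trap $V|_{\BB_r}$ has its spectrum in $(\nu,\infty)$. To obtain $V_0$, extend it to $\Omega_0$ by a large constant and apply Lemma~\ref{Lem:Split}~(a). Here and below, the perturbations from Lemma~\ref{Lem:Split} are taken so small that the sum of their norms is less than $\varepsilon$.

\medskip
{\em The inductive step.} Suppose that $V_{j-1}$ has slow eigenvalues $\lambda_1<\dots<\lambda_q$ with $q\geq1$. Put $\lambda=\lambda_q$, let $\psi$ be its normalized real eigenfunction, and let $m=\|\psi\|^2_{L^2(\BB_n)}\in(0,1]$. Define
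$$
\beta=\frac12\quad\text{if }w_jm<1,\qquad\beta=\frac1{3w_jm}\quad\text{if }w_jm\geq1 .
$$
Let $G$ be the ball of radius $2r$ concentric with $Q_j$, and let $\phi$ be its normalized Dirichlet ground state. For $|t-\lambda|\leq\tau$, let $V_{t,\Lambda}$ be the trap on $\Omega_j$ that equals $V_{j-1}$ on $\Omega_{j-1}$, equals $t-\nu$ on $G$, and equals $\Lambda$ on the rest of $\Omega_j$.

For $\Lambda=\infty$ the operator is a direct sum, and $\psi,\phi$ are eigenfunctions with eigenvalues $\lambda,t$. Fix $\tau>0$ so small that $\lambda-3\tau>\nu$ and that all other eigenvalues of the direct sum stay outside $[\lambda-3\tau,\lambda+3\tau]$. A slow eigenfunction of the direct sum does not vanish on $\BB_n$, so its restriction to $\Omega_{j-1}$ is a slow eigenfunction for $V_{j-1}$. Hence the slow eigenvalues of the direct sum are among $\lambda_1,\dots,\lambda_q$. The eigenvalues $\lambda_1,\dots,\lambda_{q-1}$ remain simple, because $G$ contributes no spectrum below $\lambda-\tau$.

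By Lemma~\ref{Lem:Walls}, the following holds for large $\Lambda$, uniformly in $t$, and also after a further small perturbation. There are exactly two eigenvalues $\lambda^-\leq\lambda^+$ in $[\lambda-2\tau,\lambda+2\tau]$, counted with multiplicity. Their spectral subspace is as close as we wish to $\mathrm{span}\{\psi,\phi\}$. Every other slow eigenvalue is one of the $q-1$ simple eigenvalues near $\lambda_1,\dots,\lambda_{q-1}$. The spectrum lies in $(\nu,\infty)$.

We can arrange that $\lambda^-<\lambda^+$ and that the normalized eigenfunctions $\psi^\pm$ satisfy, up to an arbitrarily small error,
\begin{equation}\label{Eq:Mix}
(\psi^-,\psi)^2=(\psi^+,\phi)^2=\beta,\qquad(\psi^-,\phi)^2=(\psi^+,\psi)^2=1-\beta .
\end{equation}
Indeed, if $\lambda^-=\lambda^+$ for some $t$, we apply Lemma~\ref{Lem:Split}~(b). Otherwise $(\psi^-,\psi)^2$ is continuous in $t$. It is close to $0$ at $t=\lambda-\tau$ and close to $1$ at $t=\lambda+\tau$, so it takes the value $\beta$. The other relations follow by orthogonality. Let $V_j$ be the resulting trap.

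If $w_jm<1$, then \eqref{Eq:Mix} shows that both $\psi^-$ and $\psi^+$ violate the inequality defining slowness on $Q_j$. If $w_jm\geq1$, then $\psi^-$ violates it, since $1-\beta\geq2/3>w_j\beta m$. In this case $(1-\beta)m=m-1/(3w_j)$, so we can ensure that
$$\|\psi^+\|^2_{L^2(\BB_n)}\leq m-\frac1{4w_j}.$$
Thus in each step either $q$ decreases, or $q$ is unchanged and $m$ decreases by at least $1/(4w_j)$. By \eqref{Eq:Div}, after finitely many steps we reach a trap without slow eigenvalues.

\medskip
{\em Conclusion.} In this last trap, replace the value $\infty$ by a large constant $\Lambda>n+1$. By Lemma~\ref{Lem:Walls}, the resulting bounded potential $\tilde V$ has no slow eigenfunction. It remains to see that every $n$-witness $(\lambda,u)$ for $\tilde V$ is square integrable.

The divergence of the integral implies that $\omega(s)\leq s^d$ for a sequence $s\to\infty$. Let $\theta_s$ equal $1$ on $\BB_{s-2}$ and $0$ outside $\BB_{s-1}$, with uniformly bounded derivatives. For large $s$,
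$$
(-\Delta+\Lambda-\lambda)(\theta_su)=(\Lambda-\tilde V)u+(H_{\tilde V}-\lambda)(\theta_su),
$$
and $\Lambda-\tilde V$ has compact support. Lemma~\ref{Lem:Decay}~(a) and Lemma~\ref{Lem:Cut} give
$$\|u\|_{L^2(\BB_{s/2})}\leq C+Ce^{-cs}s^{d/2}\omega(s).$$
This is bounded along the sequence, so $u\in L^2(\R^d)$. Hence $\tilde V\notin\Ff_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Exact}]
(i)$\Rightarrow$(ii). We use the expansion theorem in the following form \cite{Ber68,PSW89,BS03}. Let $w>0$ be bounded with $1/w$ locally bounded, and suppose that $we^{-H_V}$ is a Hilbert--Schmidt operator. Then spectrally almost every $\lambda$ has a generalized eigenfunction $u$ with $wu\in L^2$.

Since $V\geq0$, the kernel of $e^{-H_V}$ is dominated by the free heat kernel. So the Hilbert--Schmidt condition holds if $w\in L^2$. By (i), we may take $w(x)=1/\omega((|x|-1)_+)$. Kato's inequality gives $\Delta|u|\geq-\lambda|u|$, and the local bound for subsolutions yields
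$$|u(x)|\leq C\|u\|_{L^2(x+\BB_1)}\leq C\|wu\|\,\omega(|x|).$$
Thus $\Ee_\omega(V)$ has full spectral measure, and its closure contains $\sigma(H_V)$.

(ii)$\Rightarrow$(iii) holds because the spectrum is not empty.

(iii)$\Rightarrow$(i). Suppose that (i) fails. The non-negative functions form a closed subset of the Fr\'echet space $L^\infty_\loc(\R^d)$. In this subset, each $\Ff_n$ is closed by Lemma~\ref{Lem:Closed} and has empty interior by Proposition~\ref{Prop:Dense}. By Baire's theorem there is $V\geq0$ outside all $\Ff_n$, so (iii) fails.
\end{proof}

\section{Discussion and examples}\label{Sec:Disc}

The first example shows how fine the dichotomy in Theorem~\ref{Thm:Exact} is.

\begin{example}
Let $\omega(r)=r^{d/2}(\log r)^\alpha$ for large $r$. If $\alpha>1/2$, then Theorem~\ref{Thm:Exact} and Shnol's theorem give $\sigma(H_V)=\overline{\Ee_\omega(V)}$ for all $0\leq V\in L^\infty_\loc(\R^d)$. If $\alpha\leq1/2$, then $\Ee_\omega(V)$ is empty for a generic such $V$.
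\end{example}

Next, the absence of bounded eigenfunctions has a dual formulation.

\begin{example}
Let $V$ be as in Corollary~\ref{Cor:Main}. Then $(H_V-\lambda)C_0^\infty(\R^d)$ is dense in $L^1(\R^d)$ for every $\lambda\in\R$, including all points of the spectrum. Indeed, its annihilator in $L^\infty(\R^d)$ consists of bounded solutions of $H_Vu=\lambda u$. By Floquet theory, this density fails at every point of the spectrum of each periodic approximant of $V$.
\end{example}

Two questions are not settled here. For {\em bounded} potentials, our results determine the critical growth only up to a power of the logarithm. Growth $o((r/\log r)^{d/2})$ does not suffice, while $r^{d/2}(\log r)^{1/2+\varepsilon}$ does. We do not know whether condition (i) of Theorem~\ref{Thm:Exact} is still necessary in this class. Also, for $d\geq2$, Theorem~\ref{Thm:Main} is a generic statement among separable potentials. We do not know whether it holds generically among all limit-periodic potentials on $\R^d$.

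\end{document}
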